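\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\secref}[1]{Sect.~\ref{#1}}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\renewcommand{\mod}{{\on{-mod}}}
\nc{\fg}{{\mathfrak g}} \nc{\fh}{{\mathfrak h}} \nc{\fb}{{\mathfrak b}}
\nc{\fn}{{\mathfrak n}} \nc{\ft}{{\mathfrak t}} \nc{\fk}{{\mathfrak k}}
\nc{\fq}{{\mathfrak q}} \nc{\fp}{{\mathfrak p}}
\nc{\CM}{{\mathcal M}} \nc{\CL}{{\mathcal L}} \nc{\CF}{{\mathcal F}}
\nc{\CG}{{\mathcal G}} \nc{\CO}{{\mathcal O}} \nc{\CE}{{\mathcal E}}
\nc{\CP}{{\mathcal P}}
\nc{\bC}{{\mathbf C}} \nc{\bc}{{\mathbf c}} \nc{\ba}{{\mathbf a}}
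\nc{\bb}{{\mathbf b}} \nc{\bm}{{\mathbf m}}
\nc{\Dcan}{{\mathbb D}^{\on{can}}}
\nc{\Dcontr}{{\mathbb D}^{\on{contr}}}
\nc{\CHom}{{\mathcal H}om}
\nc{\Se}{\on{Se}} \nc{\PsId}{\on{Ps-Id}} \nc{\Id}{\on{Id}}
\nc{\Av}{\on{Av}} \nc{\oblv}{\mathbf{oblv}} \nc{\ind}{\mathbf{ind}}
\nc{\Loc}{\on{Loc}} \nc{\Dmod}{\on{D-mod}} \nc{\Rep}{\on{Rep}}
\nc{\Vect}{\on{Vect}} \nc{\Funct}{\on{Funct}} \nc{\Sym}{\on{Sym}}
\nc{\TD}{{\mathrm D}}
\nc{\ol}{\overline}

\title{Principal series and the Serre functor for $(\fg,H)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The Serre functor and Deligne-Lusztig duality}

\sssec{}

For a reductive $\fp$-adic group, Bernstein, Bezrukavnikov and Kazhdan \cite{BBK} identified the
Deligne-Lusztig functor with the inverse of the Serre functor. Gaitsgory and Yom Din \cite{GY} found a
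counterpart of this result for Harish-Chandra modules, in which the place of the Deligne-Lusztig
functor is taken by the \emph{pseudo-identity} functor.

\medskip

Let $G$ be a connected reductive group, and let $H\subset G$ be a \emph{spherical} subgroup, that is, one with
finitely many orbits on the flag variety $X$. Let $\chi$ be a character of the center of $U(\fg)$.
Write $\fg\mod^H_\chi$ and $\fg\mod^H_{\{\chi\}}$ for the DG categories of $H$-equivariant $\fg$-modules
with central character $\chi$ and with generalized central character $\chi$, respectively.
The main theorem of \cite{GY} (see Sect.~2.6 there) reads as follows.

\begin{thm} \label{t:main}
Let $\bC$ be either
$$\text{\em(a)}\ \ \fg\mod^H_\chi \qquad\text{or}\qquad \text{\em(b)}\ \ \fg\mod^H_{\{\chi\}}.$$
Then $\bC$ is proper, and $\Se_\bC$ and $\PsId_\bC$ are mutually inverse self-equivalences of $\bC$.
In particular, $\bC$ is Serre and Gorenstein.
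\end{thm}

Here $\chi$ may be singular, and $H$ need not be connected or reductive.

\ssec{The present work}

\sssec{}

We give a short proof of \thmref{t:main}. The idea is to \emph{compute} the Serre functor on a set of generators.

\medskip

Choose a Borel subalgebra $\fb$ with $\fg=\fh+\fb$. Let $\Delta_\lambda$ be the Verma module for $\fb$
with highest weight $\lambda$, and define the \emph{principal series} object
$$\CP_\lambda:=\Av_*(\Delta_\lambda)\in\fg\mod^H$$
by averaging with respect to $H$. We check three things:

\medskip

\noindent--The objects $\CP_\lambda$ are compact.

\medskip

\noindent--We have $\Se(\Dcan(\CP_{-\lambda-2\rho}))\simeq\CP_\lambda[\dim(X)]$, where $\Dcan$ is the cohomological
duality. This is a form of the classical fact that the contragredient of a principal series is a principal series.

\medskip

\noindent--The objects $\CP_\lambda$ generate, and so do their cohomological duals. This is a form of Casselman's
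submodule theorem.

\medskip

So the Serre functor carries one set of compact generators onto another, and the theorem follows formally.

\sssec{}

The proof in \cite{GY} first establishes an analog of \thmref{t:main} for D-modules on a stack with finitely many points,
using the description of compact objects in terms of \emph{safety} from \cite{DrGa}. It extends this to monodromic
D-modules, and then transports the result to $\fg$-modules by means of both adjoints of the functor of global sections on the
base affine space, together with the extended enveloping algebra.

\medskip

None of these steps is needed here. Our geometric input is the basic theory of twisted D-modules on the variety $X$,
applied to one point and one Schubert cell. The argument is the same for regular and singular $\chi$, and it yields an
explicit formula for the Serre functor on generators.

\sssec{}

For connected reductive $H$, the interpretation of \thmref{t:main} as a Deligne-Lusztig duality rests on the
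identification of $\PsId$ with the composite of the contragredient and cohomological dualities, see \cite[Sect. 3.3]{GY}.
We prove this as well (\thmref{t:contr}). We do not discuss the results of \cite{GY} on general stacks,
on the long intertwining functor, or on second adjointness.

\ssec{Relation to earlier work}

\sssec{}

The closest precedent for our formula for the Serre functor is a theorem of Chen, Gaitsgory and Yom Din
\cite[Sect. 3]{CGY}: the pseudo-identity functor of $H\backslash X$ intertwines $*$- and $!$-averaging on objects that are
ULA over $H\backslash X$. The $\delta$-module at a point of the open orbit is such an object.
For symmetric pairs, a $\fg$-module version of this statement is \emph{deduced} from \thmref{t:main} in \cite[Sect. 4.1]{GY}.
We reverse the logic, and prove the case that we need directly.

\medskip

Geometric proofs of Casselman's theorem were given by Beilinson and Bernstein \cite{BB2}, and by Chen and Yom Din \cite{CY},
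who derive it from the conservativity of averaging. \thmref{t:ps}(c) is a version for unbounded complexes with no finiteness
assumptions. We prove it in full, by a general position argument in the same spirit.

\sssec{}

The formal arguments of \secref{s:formal} adapt familiar facts about Serre functors, see \cite{BK,RV}.
The identity $i^!\simeq i^*[-r]$, by which we pass from (b) to (a), serves the same purpose in \cite{GY}.
The proof in \secref{s:contr} is a condensed form of the one in \cite[Sect. 3.3]{GY}.

\ssec{Organization of the paper}

\sssec{}

\secref{s:formal} contains a criterion for $\Se$ and $\PsId$ to be mutually inverse. In \secref{s:ps} we
establish the three properties of the principal series and prove \thmref{t:main}. \secref{s:contr} deals with
contragredient duality.

\ssec{Notation and conventions}

\sssec{}

The ground field $k$ is algebraically closed and has characteristic $0$. DG categories are cocomplete,
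$\bC^c\subset\bC$ is the subcategory of compact objects, and $\CHom$ is the complex of maps.
Tensor products, global sections and direct images are derived. A complex of vector spaces is called
\emph{finite-dimensional} if its total cohomology is. The $k$-linear dual of $V$ is $V^*$.

\medskip

We use the following standard fact: a set of compact objects generates $\bC$ (i.e., has zero right orthogonal) if and only if
$\bC$ is compactly generated and $\bC^c$ is the closure of this set under shifts, cones and retracts.

\sssec{}

Let $U=U(\fg)$. Its center $Z$ is a polynomial algebra on $r=\on{rk}(\fg)$ generators, and $U$ is free over $Z$.
Put $U_\chi=U\otimes_Zk_\chi$. We pass between left and right $\fg$-modules by the antipode, and denote by
$\chi\mapsto-\chi$ its effect on central characters. A complex of $\fg$-modules is \emph{finitely generated} if its total
cohomology is finitely generated over $U$. We set $d=\dim(X)$.

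\section{A criterion for the Serre functor to be invertible} \label{s:formal}

Throughout this section, $\bC$ is a compactly generated DG category.

\ssec{The two functors}

\sssec{}

One calls $\bC$ \emph{proper} if $\CHom(\bc,\bc')$ is finite-dimensional for all $\bc,\bc'\in\bC^c$.
The \emph{Serre functor} $\Se_\bC$ is the continuous endofunctor determined by
\begin{equation} \label{e:Se}
\CHom(\bc',\Se_\bC(\bc))\simeq\CHom(\bc,\bc')^*,\qquad \bc\in\bC^c,\ \bc'\in\bC.
\end{equation}

The \emph{pseudo-identity functor} $\PsId_\bC$ is the dual of the object $\Id_\bC$ of the self-dual category
$\Funct_{\on{cont}}(\bC,\bC)\simeq\bC^\vee\otimes\bC$; here dualization is extended from compact objects so as to turn
colimits into limits. The compact objects $\CHom(\bc',-)\otimes\bc$ and $\CHom(\bc,-)\otimes\bc'$ are dual to each other,
so this definition amounts to
\begin{equation} \label{e:Ps}
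\CHom(\bc,\PsId_\bC(\bc'))\simeq\CHom_{\Funct_{\on{cont}}(\bC,\bC)}\bigl(\Id_\bC,\CHom(\bc,-)\otimes\bc'\bigr),
\qquad\bc,\bc'\in\bC^c.
\end{equation}

One says that $\bC$ is \emph{Serre} (resp., \emph{Gorenstein}) if $\Se_\bC$ (resp., $\PsId_\bC$) is an equivalence.

\sssec{}

The next lemma generalizes the isomorphism
$\on{RHom}_{A\otimes A^{\on{op}}}(A,A\otimes A)\simeq\on{RHom}_A(A^*,A)$ for a finite-dimensional algebra $A$.

\begin{lem} \label{l:adj}
If $\bC$ is proper, then $\CHom(\bc,\PsId_\bC(\bc'))\simeq\CHom(\Se_\bC(\bc),\bc')$, functorially in $\bc,\bc'\in\bC^c$.
\end{lem}

\begin{proof}
The right-hand side of \eqref{e:Ps} is the end, over $\bm\in\bC^c$, of
$$\CHom(\bc,\bm)\otimes\CHom(\bm,\bc')\simeq
\CHom_\Vect\bigl(\CHom(\bm,\Se_\bC(\bc)),\CHom(\bm,\bc')\bigr),$$
where we have used \eqref{e:Se} and the finite-dimensionality of $\CHom(\bc,\bm)$.
Since $\bC^c$ generates $\bC$, the Yoneda lemma identifies this end with $\CHom(\Se_\bC(\bc),\bc')$.
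\end{proof}

\ssec{The criterion}

\begin{prop} \label{p:crit}
Let $(\ba_\alpha)$ and $(\bb_\alpha)$ be two families of compact generators of $\bC$, with the same index set.
Suppose that for each $\alpha$ and $\bc\in\bC^c$ the complex $\CHom(\ba_\alpha,\bc)$ is finite-dimensional, and that
$$\CHom(\bc,\bb_\alpha)\simeq\CHom(\ba_\alpha,\bc)^*$$
functorially in $\bc$. Then $\bC$ is proper, $\Se_\bC(\ba_\alpha)\simeq\bb_\alpha$, and $\Se_\bC$ is an equivalence with inverse
$\PsId_\bC$.
\end{prop}

\begin{proof}
Properness holds because the $\ba_\alpha$ generate. The objects $\Se_\bC(\ba_\alpha)$ and $\bb_\alpha$ represent the same functor
on $\bC^c$, so they are isomorphic. Hence $\Se_\bC$ preserves $\bC^c$. For compact $\bc,\bc'$, the map
$$\CHom(\bc,\bc')\to\CHom(\Se_\bC(\bc),\Se_\bC(\bc'))\simeq\CHom(\bc',\Se_\bC(\bc))^*\simeq\CHom(\bc,\bc')^{**}$$
is the biduality map, which is an isomorphism by properness. Thus $\Se_\bC$ is fully faithful on $\bC^c$. The image of $\bC^c$ is then closed
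under shifts, cones and retracts, and it contains the $\bb_\alpha$, so it is all of $\bC^c$. Being continuous,
$\Se_\bC$ is an equivalence. By \lemref{l:adj}, the continuous functors $\PsId_\bC$ and $\Se_\bC^{-1}$ agree on $\bC^c$, and therefore
everywhere.
\end{proof}

\section{Principal series for a spherical subgroup} \label{s:ps}

\ssec{A reminder on equivariant $\fg$-modules}

The first three paragraphs below recall the general formalism of group actions on categories; see \cite{Be}, and the summaries
in \cite[Sect. 1]{CGY} and \cite[Sect. 2.4]{GY}. In this subsection, $H$ is any closed subgroup of $G$.

\sssec{}

If $H$ acts on a DG category $\bC$, the forgetful functor $\oblv:\bC^H\to\bC$ is conservative and has a continuous right adjoint
$\Av_*$. The composite $\oblv\circ\Av_*$ is convolution with the constant sheaf on $H$. Continuous $H$-equivariant functors commute with
$\oblv$ and $\Av_*$. We often omit $\oblv$ from the notation.

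\medskip

The category $\fg\mod^H$ has a t-structure for which $\oblv$ is t-exact, and its heart consists of the usual $(\fg,H)$-modules.
The restriction functor $\fg\mod^H\to\Rep(H)$ is continuous, conservative and t-exact, with left adjoint
$\ind(V)=U\otimes_{U(\fh)}V$. So the objects $\ind(V)$, with $V$ a finite-dimensional representation, are compact generators.

\sssec{} \label{sss:i}

The full subcategory $\fg\mod^H_{\{\chi\}}\subset\fg\mod^H$ consists of the objects on whose cohomology $\ker(\chi)$ acts locally
nilpotently. The category $\fg\mod^H_\chi$ is $(U_\chi\mod)^H$. The forgetful functor
$$i_*:\fg\mod^H_\chi\to\fg\mod^H$$
is continuous and conservative, and takes values in $\fg\mod^H_{\{\chi\}}$. Its left and right adjoints are
$i^*=k_\chi\otimes_Z-$ and $i^!=\CHom_Z(k_\chi,-)$. The self-duality of the Koszul resolution of $k_\chi$ gives
\begin{equation} \label{e:Koszul}
i^!\simeq i^*[-r].
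\end{equation}
In particular, $i^!$ is continuous, so both $i^*$ and $i_*$ preserve compactness.

\medskip

If $\CM\in\fg\mod_{\{\chi\}}$ is non-zero, then so is $k_\chi\otimes_Z\CM$. Indeed, the latter is obtained from $\CM$ by taking $r$ successive
cones of elements of $\ker(\chi)$, and a locally nilpotent operator on a non-zero space is not invertible.

\sssec{}

The category $\fg\mod$ is self-dual under the pairing $\langle\CL,\CM\rangle=\CL\otimes_U\CM$.
If $\bC$ is dualizable, then $(\bC^H)^\vee\simeq(\bC^\vee)^H$, and the functors $\oblv$ and $\Av_*$ are dual to each other.
Thus $\fg\mod^H$ is self-dual under a symmetric pairing $\langle-,-\rangle_H$ that satisfies
\begin{equation} \label{e:pair}
\langle\Av_*(\CL),\CM\rangle_H\simeq\langle\CL,\CM\rangle,\qquad\CL\in\fg\mod,\ \CM\in\fg\mod^H.
\end{equation}
The \emph{cohomological duality} $\Dcan$ is the corresponding contravariant involution of $(\fg\mod^H)^c$:
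$$\CHom(\Dcan(\CE),\CM)\simeq\langle\CE,\CM\rangle_H.$$
It is $Z$-linear up to the antipode, so it interchanges the generalized central characters $\chi$ and $-\chi$.

\sssec{}

For a subalgebra $\fq\subset\fg$, every $\fg$-module $\CM$ has the relative Chevalley-Eilenberg resolution. It has finite length, and its
term in degree $-m$ is
\begin{equation} \label{e:CE}
U\underset{U(\fq)}\otimes\bigl(\Lambda^m(\fg/\fq)\otimes\CM\bigr).
\end{equation}
The following is a standard consequence.

\begin{lem} \label{l:compact}
An object of $\fg\mod^H$ is compact if and only if it is finitely generated.
\end{lem}

\begin{proof}
The generators $\ind(V)$ are finitely generated and $U$ is Noetherian, which gives one direction.

For the other, it is enough to consider a finitely generated $(\fg,H)$-module $\CM$. Filter it by $\CM_p=U_{\leq p}\cdot\CM_0$, where $\CM_0$
is a finite-dimensional $H$-stable generating subspace. The terms $\ind(\Lambda^m(\fg/\fh)\otimes\CM_{p-m})$ form a subcomplex $F_p$ of
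\eqref{e:CE} for $\fq=\fh$, and $F_p$ is compact. The quotient $F_p/F_{p-1}$ is induced from the degree $p$ part of the Koszul complex of the
finitely generated $\Sym(\fg/\fh)$-module $\on{gr}(\CM)$. It is therefore acyclic for $p\gg0$. Hence $F_p\simeq\CM$ for $p\gg0$.
\end{proof}

\ssec{A reminder on localization}

\sssec{}

From now on $H$ is spherical. Fix a point $x$ of the open $H$-orbit in $X$. Let $B$ be its stabilizer in $G$, let $N$ be the unipotent radical of $B$,
and put $\ft=\fb/\fn$. Note that $HB$ is open in $G$.

\medskip

For $\lambda\in\ft^*$, set
$$\Delta_\lambda=U\underset{U(\fb)}\otimes k_\lambda,\qquad\lambda'=-\lambda-2\rho,$$
where $2\rho$ is the sum of the roots of $\fn$. We say that $\lambda$ \emph{lies over} $\chi$ if $\Delta_\lambda$ has central character $\chi$.
This happens if and only if $\lambda'$ lies over $-\chi$. Over every $\chi$ lies at least one $\lambda$.

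\sssec{} \label{sss:loc}

Let $\TD_\lambda$ be the $G$-equivariant sheaf of twisted differential operators on $X$, indexed so that the left and right $\delta$-modules at $x$,
$$\delta_x=\TD_\lambda\underset{\CO_X}\otimes k_x\quad\text{and}\quad\delta'_x=k_x\underset{\CO_X}\otimes\TD_\lambda,$$
have global sections $\Delta_\lambda$ and $\Delta_{\lambda'}$, respectively. We have $G$-equivariant adjoint functors
$$\Loc=\TD_\lambda\underset{U}\otimes-\ :\ \fg\mod\rightleftarrows\Dmod_\lambda(X)\ :\ \Gamma.$$
We need the following facts, which hold for every $\lambda$; see \cite{BB1,Mi}.

\medskip

\noindent(i) If $\lambda$ lies over $\chi$, then $\Gamma(\TD_\lambda)\simeq U_\chi$. Hence $\Gamma\circ\Loc\simeq k_\chi\otimes_Z-$.

\medskip

\noindent(ii) $\Loc$ takes finitely generated complexes to bounded complexes with coherent cohomology, and $\Gamma$ does the converse.
(For $\Loc$, this is because $U$ is Noetherian of finite global dimension. For $\Gamma$, one uses a good filtration and the properness of
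$T^*X\to\fg^*$.)

\medskip

\noindent(iii) For a right $\TD_\lambda$-module $\CG$ and $\CM\in\fg\mod$, we have the projection formula
$$\langle\Gamma(\CG),\CM\rangle\simeq\Gamma\bigl(X,\CG\underset{\TD_\lambda}\otimes\Loc(\CM)\bigr).$$

\medskip

We also use Kashiwara's lemma, the projection formula for direct images of D-modules, and Bernstein's theorem that direct images of holonomic
complexes are holonomic; see \cite{HTT}. For $\CF\in\Dmod_\lambda(X)$ and $y\in X$, we write $\CF_y=k_y\otimes_{\CO_X}\CF$. Up to a shift, this is
the $!$-fiber of $\CF$ at $y$.

\ssec{The principal series}

\sssec{}

Set $\CP_\lambda=\Av_*(\Delta_\lambda)$. If $\lambda$ lies over $\chi$, this is an object of $\fg\mod^H_{\{\chi\}}$.

\begin{thm} \label{t:ps} \hfill

\smallskip

\noindent{\em(a)} The object $\CP_\lambda\in\fg\mod^H$ is compact.

\smallskip

\noindent{\em(b)} For $\CM\in(\fg\mod^H)^c$, the complex $\langle\Delta_{\lambda'},\CM\rangle$ is finite-dimensional, and
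$$\CHom(\CM,\CP_\lambda[d])\simeq\langle\Delta_{\lambda'},\CM\rangle^*$$
functorially in $\CM$.

\smallskip

\noindent{\em(c)} If $\CM\in\fg\mod^H_{\{\chi\}}$ is non-zero, then $\langle\Delta_{\lambda'},\CM\rangle\neq0$ for some $\lambda$ lying over $\chi$.
\end{thm}

\sssec{Proof of \thmref{t:ps}(a)}

We have $\CP_\lambda\simeq\Gamma(\Av_*(\delta_x))$. The complex underlying $\Av_*(\delta_x)$ is the direct image under the action map
$H\times X\to X$ of the external product of the constant sheaf with $\delta_x$. So it is holonomic, and in particular bounded with coherent cohomology.
By \secref{sss:loc}(ii), $\CP_\lambda$ is finitely generated, and \lemref{l:compact} applies. \qed

\sssec{Proof of \thmref{t:ps}(b)}

Put $\CF=\Loc(\CM)$. By adjunction, and by \secref{sss:loc}(iii) for $\CG=\delta'_x$, we have
$$\CHom(\CM,\CP_\lambda)\simeq\CHom_{\TD_\lambda}(\CF,\delta_x)\quad\text{and}\quad\langle\Delta_{\lambda'},\CM\rangle\simeq\CF_x.$$
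Both complexes depend only on the restriction of $\CF$ to a neighborhood of $x$. Fix such a neighborhood inside the open $H$-orbit,
together with a trivialization of the twisting on it.

\medskip

The complex $\CF$ is bounded, and its cohomology sheaves are coherent and $H$-equivariant. On the open orbit they are therefore vector bundles
with connection. So $\CF_x$ is finite-dimensional. Writing $\CF^\vee$ for the $\CO$-linear dual of $\CF$ on our neighborhood, we get
$$\CHom_\TD(\CF,\delta_x)\simeq\CHom_\TD(\CO,\CF^\vee\underset{\CO}\otimes\delta_x)\simeq(\CF_x)^*\otimes\CHom_\TD(\CO,\delta_x),$$
functorially in $\CF$. Finally, $\CHom_\TD(\CO,\delta_x)$ is the de Rham complex of $\delta_x$, which is $k[-d]$. \qed

\sssec{Proof of \thmref{t:ps}(c), Step 1}

Suppose the assertion fails for $\CM$. Then $\langle\Delta_\mu,\CM\rangle=0$ for all $\mu\in\ft^*$, since this is automatic when $\mu$ does not lie over $-\chi$.
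We claim that
\begin{equation} \label{e:vanish}
\langle\CL,\CM\rangle=0\ \text{ for every $\fg$-module $\CL$ on which $\fb$ acts locally finitely.}
\end{equation}
Indeed, resolve $\CL$ as in \eqref{e:CE} with $\fq=\fb$. By Lie's theorem, each term of the resolution is a filtered union of finite successive extensions
of Verma modules.

\sssec{Proof of \thmref{t:ps}(c), Step 2}

Choose $\lambda$ lying over $\chi$, and put $\CF=\Loc(\CM)$. Then $\CF\neq0$, because $\Gamma(\CF)\simeq k_\chi\otimes_Z\CM\neq0$
by \secref{sss:i}. Let
$$S=\{y\in X\mid\CF_y\neq0\}.$$
By equivariance, $S$ is a union of $H$-orbits, and the $!$-restriction of $\CF$ to any other orbit is zero. As there are finitely many orbits,
$\CF$ is supported on the closure $\ol S$. In particular, $S\neq\emptyset$.

\medskip

Let $Y$ be a $B$-orbit of smallest dimension among those that meet $\ol S$. We make two observations.

\medskip

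\noindent--\emph{The set $Y\cap\ol S$ is finite.} By minimality, it equals $\ol Y\cap\ol S$. So it is both projective and closed in the affine space $Y$.

\medskip

\noindent--\emph{The set $Y\cap S$ is non-empty.} Since $HB$ is open in $G$, the set $HY$ is open in $X$. It meets $\ol S$, and hence it meets $S$.
As $S$ is $H$-stable, $Y$ itself meets $S$.

\sssec{Proof of \thmref{t:ps}(c), Step 3}

Let $j:Y\to X$ be the embedding. The twisting is $N$-equivariantly trivial on the $N$-orbit $Y$, so we can form the $N$-equivariant right
$\TD_\lambda$-module $j_*(\omega_Y)$, where $\omega_Y$ is the canonical line bundle. Put $\CL=\Gamma(j_*(\omega_Y))$. The cohomologies of
this bounded complex are $(\fg,N)$-modules with a central character, so $\fb$ acts on them locally finitely. By \eqref{e:vanish},
$\langle\CL,\CM\rangle=0$.

\medskip

On the other hand, by \secref{sss:loc}(iii) and the projection formula for $j$, the complex $\langle\CL,\CM\rangle$ is, up to a shift,
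the de Rham cohomology of $Y$ with coefficients in $j^!(\CF)$. By Step 2, $j^!(\CF)$ is supported on a finite set. By Kashiwara's lemma,
its de Rham cohomology is a shift of
$$\bigoplus_{y\in Y\cap S}\CF_y\neq0.$$
This is a contradiction. \qed

\ssec{Proof of \thmref{t:main}}

\sssec{Generalized central character}

For $\lambda$ lying over $\chi$, set
$$\ba_\lambda=\Dcan(\CP_{\lambda'}),\qquad\bb_\lambda=\CP_\lambda[d].$$
By \thmref{t:ps}(a), these objects are well defined and compact in $\fg\mod^H$. They belong to $\fg\mod^H_{\{\chi\}}$, and \eqref{e:pair} gives
$$\CHom(\ba_\lambda,\CM)\simeq\langle\Delta_{\lambda'},\CM\rangle.$$

By \thmref{t:ps}(c), the $\ba_\lambda$ generate $\fg\mod^H_{\{\chi\}}$. In particular, the compact objects of this category are exactly those of its objects
that are compact in $\fg\mod^H$. The same holds for $-\chi$, so $\Dcan$ is a contravariant equivalence between $(\fg\mod^H_{\{-\chi\}})^c$ and
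$(\fg\mod^H_{\{\chi\}})^c$. It takes the generators $\Dcan(\CP_\lambda)$ of the former to the $\CP_\lambda$. Hence the $\bb_\lambda$ also generate.

\medskip

The remaining hypotheses of \propref{p:crit} are \thmref{t:ps}(b). This proves case (b) of the theorem, along with the formula
$$\Se_{\fg\mod^H_{\{\chi\}}}\bigl(\Dcan(\CP_{\lambda'})\bigr)\simeq\CP_\lambda[d].$$

\sssec{Fixed central character}

The functor $i_*:\fg\mod^H_\chi\to\fg\mod^H_{\{\chi\}}$ is continuous and conservative, so its left adjoint $i^*$ takes compact generators to compact
generators. By \eqref{e:Koszul}, so does $i^!$. For compact $\CM\in\fg\mod^H_\chi$, the object $i_*(\CM)$ is compact, and therefore
$$\CHom(\CM,i^!(\bb_\lambda))\simeq\CHom(i_*(\CM),\bb_\lambda)\simeq\CHom(\ba_\lambda,i_*(\CM))^*\simeq\CHom(i^*(\ba_\lambda),\CM)^*,$$
with all terms finite-dimensional. Case (a) follows from \propref{p:crit}, applied to the families $i^*(\ba_\lambda)$ and $i^!(\bb_\lambda)$.

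\qed[\thmref{t:main}]

\section{The pseudo-identity functor and contragredient duality} \label{s:contr}

In this section $H=K$ is a connected reductive spherical subgroup, for example a connected symmetric subgroup.
Put $n=\dim(K)$ and $\ell_K=\Lambda^n(\fk)[n]$.

\ssec{The statement}

\sssec{}

The pairing $\otimes_{U_\chi}$ induces a duality $\langle-,-\rangle_{\chi,K}$ between $\fg\mod^K_\chi$ and $\fg\mod^K_{-\chi}$. It satisfies the analog of
\eqref{e:pair}, and the functors $i^*$ and $i_*$ are dual to each other. We again write $\Dcan$ for the resulting contravariant equivalences between compact objects.

\medskip

For $\CM\in\fg\mod^K_\chi$, define $\Dcontr(\CM)\in\fg\mod^K_{-\chi}$ by
\begin{equation} \label{e:contr}
\CHom(\CM',\Dcontr(\CM))\simeq\langle\CM,\CM'\rangle_{\chi,K}^*\otimes\ell_K.
\end{equation}
The functor $\Dcontr$ turns colimits into limits, and equals $\Se(\Dcan(-))\otimes\ell_K$ on compact objects. So it is the functor of the same name
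in \cite[Sect. 3.3]{GY}.

\begin{thm} \label{t:contr} \hfill

\smallskip

\noindent{\em(a)} The contravariant functor $\Dcontr$ is t-exact. It sends a module $\CM$ in the heart to the module of $K$-finite vectors in $\CM^*$.

\smallskip

\noindent{\em(b)} The functor $\Dcontr$ preserves compactness, and on $(\fg\mod^K_\chi)^c$ we have
$$\Dcan\circ\Dcontr\simeq\PsId_{\fg\mod^K_\chi}\otimes\,\ell_K^{-1}.$$
\end{thm}

\ssec{Proof of \thmref{t:contr}}

\sssec{Step 1}

Let $V$ be a finite-dimensional representation of $K$. For $\CL\in\fg\mod$, adjunction, \eqref{e:pair} and Poincar\'e duality for $\fk$ give
$$\CHom_\fg\bigl(\Dcan(\ind(V)),\CL\bigr)\simeq\langle\ind(V),\CL\rangle\simeq\on{C}_\bullet(\fk,V\otimes\CL)\simeq
\CHom_\fg(\ind(V^*),\CL)\otimes\ell_K.$$
So $\Dcan(\ind(V))\simeq\ind(V^*)\otimes\ell_K^{-1}$ in $\fg\mod$. Since $K$ is connected, $\oblv$ is fully faithful on the heart, and the isomorphism
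holds in $\fg\mod^K$.

\medskip

Taking $\CM'=i^*(\ind(V))$ in \eqref{e:contr}, we obtain
$$\CHom_{\Rep(K)}(V,\Dcontr(\CM))\simeq\langle\ind(V),i_*(\CM)\rangle_K^*\otimes\ell_K\simeq\CHom_{\Rep(K)}(V^*,\CM)^*.$$
As $K$ is reductive, this shows that $\Dcontr$ is t-exact.

\sssec{Step 2}

Let $\CM$ lie in the heart, and put $\widetilde\CM=\Av_*(\oblv(\CM))\otimes\ell_K$. For any $\CM'$ we have
$$\CHom(\CM',\Dcontr(\widetilde\CM))\simeq\bigl(\CM'\underset{U_\chi}\otimes\CM\bigr)^*\simeq\CHom(\CM',\Av_*(\CM^*)),$$
so $\Dcontr(\widetilde\CM)\simeq\Av_*(\CM^*)$.

\medskip

The cohomology of $\Av_*(\oblv(\CM))$ is $H^\bullet_{\on{dR}}(K)\otimes\CM$, and the top de Rham cohomology of $K$ is
$H^n_{\on{dR}}(K)\simeq\Lambda^n(\fk^*)$. Hence $H^0(\widetilde\CM)\simeq\CM$, and by Step 1,
$$\Dcontr(\CM)\simeq H^0(\Dcontr(\widetilde\CM))\simeq H^0(\Av_*(\CM^*)).$$
On hearts, $H^0\circ\Av_*$ is the right adjoint of the forgetful functor, so it is the functor of $K$-finite vectors. This proves (a).

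\sssec{Step 3}

By \thmref{t:main} for $-\chi$, the functor $\Dcontr$ preserves compactness. For compact $\CM,\CM'\in\fg\mod^K_\chi$, we have
\begin{multline*}
\CHom\bigl(\Dcan(\Dcontr(\CM)),\CM'\bigr)\simeq\CHom\bigl(\Dcan(\CM'),\Dcontr(\CM)\bigr)\simeq\\
\simeq\CHom(\CM',\CM)^*\otimes\ell_K\simeq\CHom(\CM,\Se(\CM'))\otimes\ell_K.
\end{multline*}
By \thmref{t:main}, the last complex is $\CHom(\PsId(\CM)\otimes\ell_K^{-1},\CM')$. This proves (b).

\qed[\thmref{t:contr}]

\end{document}
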